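# A short proof of global bifurcation for a prey-predator system with protection zone and directed population flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuto and Oeda described the coexistence steady states of a prey-predator model in which the predators move toward the prey but are barred from a refuge. We give a shorter and more elementary proof of their main theorem, including the local curve, its global continuation and the reversal of its direction under strong flux. With the prey amplitude as parameter, the system becomes a fixed point equation for a compact map that is constant at amplitude zero. Its other fixed points are exactly the coexistence states. The implicit function theorem and Schauder's theorem then suffice, and no bifurcation theorem or degree theory is used. The same lemmas give short proofs of their three other theorems on steady states.

## 1. Introduction

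A refuge can keep a population alive under pressure that would otherwise eliminate it. In reaction-diffusion models, this effect was studied for competing species by López-Gómez and Sabina de Lis [10] and for prey and predators by Du and Shi [7]. Kuto and Oeda [8] recently combined a refuge with a movement rule, described by Okubo and Levin [11], under which predators respond to the prey density at their destination.

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain. The refuge is a smooth subdomain $\Omega_0$ with $\overline\Omega_0\subset\Omega$ such that $\Omega_1:=\Omega\setminus\overline\Omega_0$ is connected. Writing $\chi$ for the indicator function of $\Omega_1$, the stationary problem of [8] is

$$
\begin{cases}
\Delta u+u(\lambda-u-b\chi v)=0&\text{in }\Omega,\\
\Delta v+\alpha(u\Delta v-v\Delta u)+v(\mu+cu-v)=0&\text{in }\Omega_1,\\
\partial_nu=0\ \text{ on }\partial\Omega,\qquad \partial_nv=0\ \text{ on }\partial\Omega_1.
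\end{cases}\tag{1.1}
$$

Here $u$ and $v$ are the prey and predator densities, $\lambda$ and $\mu$ are their growth rates, $b,c>0$, and $\alpha\ge0$ measures the directed flux.

The main theorem of [8] describes the branch of positive solutions issuing from $(u,v)=(0,\mu)$. Its proof uses the Crandall-Rabinowitz theorem [6], a formula for the bifurcation direction, and a unilateral version of Rabinowitz's global alternative [12]. It also uses a nonexistence region, a case analysis to keep the branch in the positive cone, and a separate limit argument for $\mu=0$. We know of no other proof.

The aim of this paper is to replace these steps by one construction. We take as unknown the potential $q=u+b\chi v$ felt by the prey. Given $q$ and an amplitude $s$, the principal eigenpair of $-\Delta+q$ determines $\lambda$ and $u$. A logistic equation then determines $v$, and hence a new potential. At $s=0$ the new potential does not depend on $q$, and both the local and the global structure follow from this fact.

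The ingredients have earlier sources.

- Freezing a potential and prescribing the amplitude of its eigenfunction goes back at least to Wolkowisky [14]. Eliminating one species through a logistic equation is the decoupling method of Blat and Brown [4].
- The closest construction we know is that of Berestycki and Safsten [3], which builds on [2]. For an exclusion-zone model with bistable prey, they write the predator as a multiple of a normalized principal eigenfunction and obtain a coexistence state at fixed parameter values.
- Lemma 3.3(i) is a classical continuation principle [9, 12]. We derive it from Schauder's theorem by adapting the argument of Solan and Solan [13] and Amster [1, Remark 2.1].

Section 2 states the results. Section 3 contains the entire proof of the main theorem. Sections 4–6 are not needed for it, and apply the method to the other stationary theorems of [8]. The time-dependent problem is not considered.

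## 2. Main results on the stationary problem

Fix $p>N$. For $O=\Omega$ or $\Omega_1$, let $W^{2,p}_n(O)$ consist of the functions in $W^{2,p}(O)$ with zero normal derivative, and put
$$X=W^{2,p}_n(\Omega)\times W^{2,p}_n(\Omega_1).$$
All equations and inverse operators below carry homogeneous Neumann conditions. Let $\mathcal P\subset\mathbb R\times X$ be the set of $(\lambda,u,v)$ that solve (1.1) with $u>0$ and $v>0$.

For $q\in L^\infty(O)$, let $\sigma_1(q,O)$ be the principal eigenvalue of $-\Delta+q$. We omit $O$ when $O=\Omega$. For $\mu\ge0$ set
$$q^*=b\mu\chi,\qquad \lambda^*=\sigma_1(q^*),$$
and let $\phi^*>0$ be the corresponding eigenfunction with $\|\phi^*\|_{L^2(\Omega)}=1$. For $\mu>0$ we have $\lambda^*<\sigma_1(b\mu)=b\mu$, and we define

$$
\zeta=\mu(-\Delta+\mu)^{-1}_{\Omega_1}\phi^*>0,\qquad
\psi^*=\{c-\alpha(b\mu-\lambda^*)\}\,\zeta,\tag{2.1}
$$

$$
\alpha^*=\frac1{b\mu-\lambda^*}\left(c+\frac{\int_\Omega(\phi^*)^3}{b\int_{\Omega_1}\zeta\,(\phi^*)^2}\right)>0.\tag{2.2}
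$$

The main theorem is the following.

**Theorem 2.1** ([8, Theorem 3.2]). *If $\mu\ge0$, then (1.1) has a positive solution for every $\lambda>\lambda^*$. If $\mu>0$, the following also hold.*

1. *The point $(\lambda,0,\mu)$ lies in $\overline{\mathcal P}$ exactly when $\lambda=\lambda^*$. Near $(\lambda^*,0,\mu)$, the set $\mathcal P$ coincides with a curve*
$$\varGamma_{1,\delta}=\{(\lambda(s),\ s(\phi^*+\widetilde u(s)),\ \mu+s(\psi^*+\widetilde v(s))):0<s<\delta\}.$$
*The map $(\lambda,\widetilde u,\widetilde v):[0,\delta)\to\mathbb R\times X$ is smooth, equals $(\lambda^*,0,0)$ at $s=0$, and satisfies $\int_\Omega\widetilde u(s)\phi^*=0$.*
2. *This curve lies in an unbounded connected set $\varGamma_1\subset\mathcal P$ whose projection to the $\lambda$-axis contains $(\lambda^*,\infty)$.*
3. *One has $\lambda'(0)>0$ for $\alpha<\alpha^*$, and $\lambda'(0)<0$ for $\alpha>\alpha^*$.*

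For $\mu<0$ the branch starts from a prey-only state. In this case put
$$\lambda_*=|\mu|/c,\qquad \phi_*=-b\lambda_*(-\Delta+\lambda_*)^{-1}_\Omega\chi .$$

**Theorem 2.2** ([8, Theorem 3.3]). *Let $\mu<0$. For $\lambda>0$, the point $(\lambda,\lambda,0)$ lies in $\overline{\mathcal P}$ exactly when $\lambda=\lambda_*$. Near $(\lambda_*,\lambda_*,0)$, the set $\mathcal P$ coincides with a curve*
$$\varGamma_{2,\delta}=\{(\lambda(s),\ \lambda(s)+s(\phi_*+\widetilde u(s)),\ s(1+\widetilde v(s))):0<s<\delta\}.$$
*The map $(\lambda,\widetilde u,\widetilde v)$ is smooth on $[0,\delta)$, equals $(\lambda_*,0,0)$ at $s=0$, and satisfies $\int_{\Omega_1}\widetilde v(s)=0$ and $\lambda'(0)>0$. The curve lies in a connected set $\varGamma_2\subset\mathcal P$ whose projection to the $\lambda$-axis contains $(\lambda_*,\infty)$.*

The last two results concern the limit $\alpha\to\infty$ and the system

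$$
\begin{cases}
\Delta w+w(\lambda-b\chi v)=0&\text{in }\Omega,\\[2pt]
\Delta v+\dfrac{v}{1+w}\{w(\lambda-bv)+\mu-v\}=0&\text{in }\Omega_1.
\end{cases}\tag{2.3}
$$

**Theorem 2.3** ([8, Theorem 3.4]). *Fix $\lambda>0$ and $\mu\in\mathbb R$, and let $(u_k,v_k)$ be positive solutions of (1.1) with $\alpha=\alpha_k\to\infty$. Along a subsequence, one of the following holds, with convergence in $C^1(\overline\Omega)\times C^1(\overline\Omega_1)$.*

- *(a) $(u_k,v_k)\to(\lambda,0)$.*
- *(b) $\mu>0$, $\lambda\le\lambda^*$, and $(\alpha_ku_k,v_k)$ converges. The limit is a positive solution of (2.3) if $\lambda<\lambda^*$, and is $(0,\mu)$ if $\lambda=\lambda^*$.*

*In particular, (a) holds for the whole sequence unless $\mu>0$ and $\lambda\le\lambda^*$.*

**Theorem 2.4** ([8, Theorem 3.5]). *Let $\mu>0$. Positive solutions of (2.3) accumulate at $(\lambda,0,\mu)$ exactly when $\lambda=\lambda^*$. On the component $\varGamma\subset\mathbb R\times X$ of positive solutions issuing from this point, $(\lambda,v)$ is bounded and $w$ is unbounded. For some $\kappa\in(0,\lambda^*)$, the set $\varGamma$ contains a curve*
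$$\varGamma_{0+}=\left\{\left(\lambda,\ \frac{r(\lambda)}\lambda+\phi(\lambda),\ \lambda\bigl(t(\lambda)+\lambda\psi(\lambda)\bigr)\right):0<\lambda<\kappa\right\}.$$
*The map $(r,t,\phi,\psi):[0,\kappa)\to\mathbb R^2\times X$ is smooth, and $\phi,\psi$ have mean zero. Its value at $0$ is $(r_0,t_0,\phi_0,0)$, where*
$$r_0=\frac{\mu|\Omega_1|}{|\Omega_0|},\qquad t_0=\frac{|\Omega|}{b|\Omega_1|},\qquad-\Delta\phi_0=r_0(1-\chi)-\mu\chi .$$

## 3. Proof of Theorem 2.1

### 3.1. Three classical lemmas

We use the following standard linear facts for $q\in L^\infty(O)$.

- The eigenvalue $\sigma_1(q,O)$ is simple and strictly increasing in $q$, and equals $q$ when $q$ is constant. It is the only eigenvalue with a nonnegative eigenfunction, and that eigenfunction is positive on $\overline O$.
- The Fredholm alternative holds for $-\Delta+q:W^{2,p}_n(O)\to L^p(O)$. If $\sigma_1(q,O)>0$, this operator has a bounded inverse that preserves positivity.
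- On $W^{2,p}_n(O)$ one has $\|z\|_{W^{2,p}}\le C(\|\Delta z\|_{L^p}+\|z\|_{L^1})$, and this space embeds compactly in $C^1(\overline O)$.

The three lemmas below are well known (see [5] for the logistic equation) and do not involve the system (1.1). We include proofs to show how little is needed.

**Lemma 3.1.** *Fix a positive $e\in C(\overline O)$. Let $\Phi(q)$ be the principal eigenfunction of $-\Delta+q$ with $\int_O\Phi(q)e=1$. Then $q\mapsto(\sigma_1(q,O),\Phi(q))$ is smooth from $L^\infty(O)$ to $\mathbb R\times W^{2,p}_n(O)$ and bounded on bounded sets.*

*Proof.* Apply the implicit function theorem to the equations $(-\Delta+q-\sigma)\Phi=0$ and $\int\Phi e=1$. Their derivative in $(\sigma,\Phi)$ is
$$(\tau,z)\mapsto\Bigl((-\Delta+q-\sigma)z-\tau\Phi,\ \int_O ze\Bigr).$$
This map is bijective. Indeed, the Fredholm alternative determines $\tau$, and determines $z$ up to a multiple of $\Phi$, which the second component fixes. The nearby eigenfunctions are positive, hence principal.

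For boundedness, note that $|\sigma_1|\le\|q\|_\infty$ and $\|\Phi\|_{L^1}\le1/\min e$. Now combine the elliptic estimate with $\|\Phi\|_{L^p}\le\varepsilon\|\Phi\|_{W^{2,p}}+C_\varepsilon\|\Phi\|_{L^1}$. ∎

**Lemma 3.2.** *Let $B,K\in L^\infty(O)$ with $\operatorname{ess\,inf}B>0$. The equation*
$$-\Delta z=Bz(K-z)\quad\text{in }O\tag{3.1}$$
*has at most one nonzero nonnegative solution, and such a solution is positive on $\overline O$. Denote it by $\Theta_O(B,K)$, and put $\Theta_O(B,K)=0$ if there is none. Then*
$$\Theta_O(B,K)\le\|K^+\|_\infty,\qquad \Theta_O(B,K)>0\ \text{ if }\operatorname{ess\,inf}K>0 .$$
*As a map into $W^{2,p}_n(O)$, $\Theta_O$ is continuous, bounded on bounded sets, and smooth near each point where it is nonzero.*

*Proof.* Let $z\ge0$ solve (3.1), and put $M=\|K^+\|_\infty$. Testing with $y=(z-M)^+$ gives $\int|\nabla y|^2\le-\int Bzy^2$, so $z\le M$. The elliptic estimate then bounds $z$ in $W^{2,p}$. If $z\not\equiv0$, it is a principal eigenfunction and $\sigma_1(Bz-BK,O)=0$. Hence $z>0$ and $\sigma_1(-BK,O)<0$.

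Conversely, suppose $\sigma_1(-BK,O)<0$, as holds when $\operatorname{ess\,inf}K>0$. Then $M$ is a supersolution and $\varepsilon\Phi(-BK)\le M$ is a subsolution for small $\varepsilon>0$. Monotone iteration from $M$ gives a positive solution $\bar z$ lying above every nonnegative solution $z$. Green's formula yields $\int Bz\bar z(\bar z-z)=0$, which proves uniqueness.

At a positive solution the linearization is invertible, since
$$\sigma_1(2Bz-BK,O)>\sigma_1(Bz-BK,O)=0.$$
The implicit function theorem gives smoothness there. Finally, let $(B_k,K_k)\to(B,K)$ with $\Theta_O(B,K)=0$. Every subsequence of $\Theta_O(B_k,K_k)$ has a further subsequence that converges uniformly, and hence by the equation in $W^{2,p}$. The limit is a nonnegative solution of (3.1), so it is $0$. ∎

**Lemma 3.3.** *Let $E$ be a Banach space. Let $T:[0,\infty)\times E\to E$ be compact, that is, continuous and mapping bounded sets to relatively compact sets. Suppose that $T(0,x)=x_0$ for all $x$, and put*
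$$S=\{(s,x):x=T(s,x)\},\qquad o=(0,x_0).$$

*(i) The component $\mathcal C$ of $S$ containing $o$ is unbounded.*

*(ii) Suppose also that $T$ extends smoothly to a neighborhood of $o$ in $\mathbb R\times E$. Then an open neighborhood of $o$ in $S$ is a smooth arc $\{(s,x(s)):0\le s<\delta\}$, and $\mathcal C\setminus\{o\}$ is connected.*

*Proof.* (i) Suppose that $\mathcal C$ lies in $D=\{s+\|x-x_0\|<R\}$. Then $\mathcal C$ is a component of the compact set $S\cap\overline D$. In a compact metric space, a component is the intersection of the open and closed sets containing it. By compactness, one such set $A\supset\mathcal C$ lies in $D$. Thus $A$ is compact and open in $S$.

For small $\varepsilon>0$, the function $\eta=R\,(1-\operatorname{dist}(\cdot,A)/\varepsilon)^+$ equals $R$ on $A$ and $0$ on $S\setminus A$. The continuous self-map
$$(s,x)\mapsto\bigl(\eta(s,x),\ T(\eta(s,x),x)\bigr)$$
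of $[0,\infty)\times E$ equals $o$ outside a bounded set, so its range is relatively compact. By Schauder's theorem it has a fixed point $(s,x)$. This point lies in $S$ and satisfies $s=\eta(s,x)$. If it lies in $A$, then $s=R$, contrary to $A\subset D$. If it does not, then $s=0$, so it equals $o\in A$, again a contradiction.

(ii) Since $D_xT(o)=0$, the implicit function theorem gives the arc, which lies in $\mathcal C$. Split $\mathcal C\setminus\{o\}$ into two disjoint relatively closed sets. The arc without $o$ is connected, so it lies in one of them. The other stays away from $o$, so it is open and closed in $\mathcal C$, and therefore empty. ∎

### 3.2. Bifurcation structure of positive solutions

Eliminating $\Delta u$ from the predator equation turns (1.1) into

$$-\Delta u+(u+b\chi v)u=\lambda u\ \text{ in }\Omega,\qquad
-\Delta v=B(u)\,v\,\bigl(K(\lambda,u)-v\bigr)\ \text{ in }\Omega_1,\tag{3.2}$$
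where
$$B(u)=\frac{1+\alpha bu}{1+\alpha u},\qquad K(\lambda,u)=\frac{\mu+cu+\alpha u(\lambda-u)}{1+\alpha bu}.$$

The prey equation also has the form (3.1), with coefficients $1$ and $\lambda-b\chi v$. The bound in Lemma 3.2, applied to each equation in turn, shows that every solution with $u>0$ and $v\ge0$ satisfies

$$0<u\le\lambda,\qquad v\le\mu^++c\lambda+\lambda/b.\tag{3.3}$$

*Proof of Theorem 2.1.* **Step 1: the fixed point equation.** Let $\mu\ge0$, and normalize $\Phi$ on $\Omega$ with $e=\phi^*$. For $s\ge0$ and $q\in L^\infty(\Omega)$, define $J(s,q)=(\lambda,u,v)$ by

$$\lambda=\sigma_1(q),\qquad u=s\,\Phi(q),\qquad v=\Theta_{\Omega_1}\bigl(B(u),K(\lambda,u)\bigr),\tag{3.4}$$
and set
$$T(s,q)=u+b\chi v .$$

By Lemmas 3.1 and 3.2, $J$ is continuous into $\mathbb R\times X$ and bounded on bounded sets. Hence $T$ is compact into $L^\infty(\Omega)$. At $s=0$ we have $u=0$ and $v=\Theta_{\Omega_1}(1,\mu)=\mu$, so
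$$T(0,q)=q^*\quad\text{for every }q .$$
Lemma 3.3 therefore applies with $o=(0,q^*)$, and $J(o)=(\lambda^*,0,\mu)$.

Let $(s,q)\in S$ with $s>0$. Since $q=u+b\chi v$, the triple (3.4) solves (3.2), with $u>0$ and $v\ge0$. By (3.3), $u\le\lambda$. Hence $K(\lambda,u)>0$ on $\overline\Omega_1$, so $v>0$ and $J(s,q)\in\mathcal P$.

Conversely, given $(\lambda,u,v)\in\mathcal P$, put
$$s=\int_\Omega u\phi^*,\qquad q=u+b\chi v.\tag{3.5}$$
Then $u$ is a positive eigenfunction of $-\Delta+q$ with eigenvalue $\lambda$, and $v$ is the positive solution of its logistic equation. So (3.4) holds and $(s,q)\in S$. We conclude that
$$J:S\to\mathcal P\cup\{(\lambda^*,0,\mu)\}\quad\text{is a homeomorphism, with inverse (3.5).}$$

**Step 2: existence.** If $\lambda$ were bounded above on $\mathcal C$, then (3.3) and (3.5) would make $\mathcal C$ bounded, contrary to Lemma 3.3(i). As $\mathcal C$ is connected and $\lambda=\lambda^*$ at $o$, every value $\lambda>\lambda^*$ is attained on
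$$\varGamma_1:=J(\mathcal C\setminus\{o\})\subset\mathcal P .$$
This proves existence for all $\mu\ge0$, including $\mu=0$.

**Step 3: the local curve.** Let $\mu>0$. On $\mathcal P$ we have $\lambda=\sigma_1(u+b\chi v)$. Thus $(\lambda,0,\mu)\in\overline{\mathcal P}$ forces $\lambda=\lambda^*$.

Since $\Theta_{\Omega_1}(1,\mu)\neq0$, the formulas (3.4) define a smooth map near $o$, also for small negative $s$. By Lemma 3.3(ii), the set $\mathcal P$ near $(\lambda^*,0,\mu)$ is the part $0<s<\delta$ of a smooth curve
$$(\lambda(s),u(s),v(s))=J(s,q(s)),\qquad 0\le s<\delta .$$
By the same lemma, $\varGamma_1$ is connected and contains this part.

From $u(s)=s\Phi(q(s))$ we get $u'(0)=\phi^*$. Differentiate the predator equation in (3.2) at $s=0$, where $B=1$ and $K=v=\mu$. This gives
$$(-\Delta+\mu)v'(0)=\mu\,\frac{d}{ds}K(\lambda(s),u(s))\Big|_{s=0}=\mu\{c-\alpha(b\mu-\lambda^*)\}\phi^*,$$
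so $v'(0)=\psi^*$. The functions
$$\widetilde u(s)=\Phi(q(s))-\phi^*,\qquad \widetilde v(s)=\int_0^1v'(\theta s)\,d\theta-\psi^*$$
are smooth and vanish at $s=0$. The normalization of $\Phi$ gives $\int_\Omega\widetilde u(s)\phi^*=0$. This proves assertions 1 and 2.

**Step 4: the direction.** Testing the equation for $\Phi(q(s))$ with $\phi^*$ gives
$$\lambda(s)-\lambda^*=\int_\Omega(q(s)-q^*)\,\Phi(q(s))\,\phi^* .$$
Since $q'(0)=\phi^*+b\chi\psi^*$, formulas (2.1) and (2.2) yield
$$\lambda'(0)=\int_\Omega(\phi^*)^3+b\int_{\Omega_1}\psi^*(\phi^*)^2=(\alpha^*-\alpha)\,b\,(b\mu-\lambda^*)\int_{\Omega_1}\zeta\,(\phi^*)^2 .$$
This has the sign of $\alpha^*-\alpha$, which proves assertion 3. ∎

## 4. Proof of Theorem 2.2

We now prescribe the amplitude of the predator. Let $\Psi(q)$ be the principal eigenfunction on $\Omega_1$ with mean one. For $s\ge0$ and $(\lambda,\psi)\in E=\mathbb R\times C(\overline\Omega_1)$, put
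$$v=s\psi^+,\qquad u=\Theta_\Omega(1,\lambda-b\chi v),\qquad g=B(u)\bigl(K(\lambda,u)-v\bigr),$$
$$T(s,\lambda,\psi)=\Bigl(\lambda^++\frac{1+\alpha\lambda^+}{c}\,\sigma_1(-g,\Omega_1),\ \Psi(-g)\Bigr).$$
A scalar unknown is corrected by a principal eigenvalue in a similar way in [3].

The map $T$ is compact by Lemmas 3.1 and 3.2. At $s=0$ we have $u=\lambda^+$ and $g=(\mu+c\lambda^+)/(1+\alpha\lambda^+)$, so $T(0,\cdot)\equiv(\lambda_*,1)$. Also, $T$ is smooth near $o=(0,\lambda_*,1)$, where $\lambda$, $\psi$ and $u$ are positive.

At a fixed point with $s>0$ we have $v=s\Psi(-g)>0$. If $u=0$, then $g=\mu-v<0$ and the first component of $T$ exceeds $\lambda$, which is impossible. Hence $u>0$, so $\lambda>0$ and $\sigma_1(-g,\Omega_1)=0$. This means that $(\lambda,u,v)\in\mathcal P$.

Conversely, $\sigma_1(-g,\Omega_1)=0$ on $\mathcal P$, so each element of $\mathcal P$ gives the fixed point $(\bar v,\lambda,\Psi(-g))$. Here and below, a bar over a function denotes its mean. Thus $(s,\lambda,\psi)\mapsto(\lambda,u,s\Psi(-g))$ is a homeomorphism from $S$ onto $\mathcal P\cup\{(\lambda_*,\lambda_*,0)\}$. Passing to the limit in $\sigma_1(-g,\Omega_1)=0$ shows that $(\lambda,\lambda,0)\in\overline{\mathcal P}$ forces $\mu+c\lambda=0$.

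By (3.3), an upper bound for $\lambda$ on $\mathcal C$ would bound $u$, $v$ and $g$, and hence $s$ and $\psi$. Lemma 3.3 therefore gives $\varGamma_2$ and a smooth local curve with $v(s)=s\psi(s)$. We take $\widetilde v=\psi-1$.

On this curve put $U=u-\lambda$. Then
$$-\Delta U=-u(U+b\chi v),\qquad 0=\int_{\Omega_1}g\psi=\int_{\Omega_1}\frac{\mu+c\lambda+cU-v-\alpha u(U+bv)}{1+\alpha u}\,\psi .$$
Differentiating the first relation at $s=0$ gives $U'(0)=\phi_*$, which yields the stated form of $u(s)$. In the second relation the numerator vanishes at $s=0$, so differentiation gives
$$c\,|\Omega_1|\,\lambda'(0)=\int_{\Omega_1}\{1-c\phi_*+\alpha\lambda_*(\phi_*+b)\}.$$
This is positive, because $\phi_*\le0$ and $\phi_*+b=b\lambda_*(-\Delta+\lambda_*)_\Omega^{-1}(1-\chi)\ge0$. ∎

## 5. Proof of Theorem 2.3

With $w=\alpha u$ and $\varepsilon=1/\alpha$, the system (1.1) reads

$$\Delta w+fw=0\ \text{ in }\Omega,\qquad \Delta v+gv=0\ \text{ in }\Omega_1,\tag{5.1}$$
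where
$$f=\lambda-\varepsilon w-b\chi v,\qquad h=\mu+c\varepsilon w-v,\qquad g=f+\frac{h-f}{1+w}.$$
The case $\varepsilon=0$ is (2.3). Part (i) of the next lemma adapts the computation in [8, Lemma 5.1], performing it before the limit is taken.

**Lemma 5.1.** *Let $(w,v)$ be a positive solution of (5.1) with $\varepsilon\ge0$.*

*(i) One has $\lambda>0$ and $\displaystyle\int_\Omega f^2\le b\int_{\Omega_1}\frac{v(h-f)}{1+w}$.*

*(ii) If $\varepsilon=0$, then $0<v<\mu$ and $\lambda<\lambda^*$.*

*Proof.* (i) We have $\lambda=\sigma_1(\varepsilon w+b\chi v)>0$. The first equation gives $\int_\Omega wf=0$ and $\int_\Omega f=-\int_\Omega|\nabla w|^2/w^2\le0$. Hence
$$\int_\Omega f^2=\int_\Omega(\lambda-\varepsilon w-b\chi v)f\le-b\int_{\Omega_1}vf .$$
The claim follows from $\int_{\Omega_1}vg=0$.

(ii) The predator equation is (3.1) with
$$B_\infty=\frac{1+bw}{1+w},\qquad K_\infty=\frac{\mu+\lambda w}{1+bw}.$$
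Here $K_\infty$ is a convex combination of $\mu$ and $\lambda/b$ with positive weights. If $\mu\le\lambda/b$, then $v\le\lambda/b$, and so $\lambda=\sigma_1(b\chi v)\le\sigma_1(\lambda\chi)<\lambda$, a contradiction. Thus $\mu>\lambda/b$. It follows that $v\le\max K_\infty<\mu$ and $\lambda<\lambda^*$. ∎

*Proof of Theorem 2.3.* By (3.3), the functions $u_k,v_k,f_k,h_k,g_k$ are uniformly bounded, so $(u_k,v_k)$ is bounded in $X$. Along a subsequence, $(u_k,v_k)\to(u,v)$ in $C^1$. Then $q_k=u_k+b\chi v_k$ converges uniformly to $q=u+b\chi v$, and $\sigma_1(q)=\lambda$.

With any fixed normalization of $\Phi$, write $w_k=\alpha_ku_k=\tau_k\Phi(q_k)$. We may assume that $\tau_k\to\tau\in[0,\infty]$. By Lemma 3.1, $\Phi(q_k)\to\Phi(q)>0$ in $C^1(\overline\Omega)$.

If $\tau=\infty$, then $\min w_k\to\infty$, and Lemma 5.1(i) gives $\lambda-u-b\chi v=0$. Hence $\Delta u=0$ and $u$ is constant. Since $u=\lambda$ on $\Omega_0$, we obtain $(u,v)=(\lambda,0)$, which is (a).

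If $\tau<\infty$, then $u=0$, $w_k\to w=\tau\Phi(q)$, and $(w,v)$ solves (2.3). Since $\sigma_1(b\chi v)=\lambda>0$, the function $v$ is nonzero and hence positive. If $\tau>0$, Lemma 5.1(ii) gives $\mu>0$ and $\lambda<\lambda^*$. If $\tau=0$, then $v=\Theta_{\Omega_1}(1,\mu)$, so $v=\mu>0$ and $\lambda=\lambda^*$. This is (b). ∎

## 6. Proof of Theorem 2.4

**Step 1: the component.** Repeat the construction of Section 3.2 with
$$\lambda=\sigma_1(q),\qquad w=s\Phi(q),\qquad v=\Theta_{\Omega_1}(B_\infty,K_\infty),\qquad T(s,q)=b\chi v .$$
Again $T$ is compact, is smooth near $o=(0,q^*)$, and satisfies $T(0,\cdot)\equiv q^*$. At a fixed point we have $q\ge0$, hence $\lambda\ge0$, $K_\infty>0$ and $v>0$. As before, $S$ is homeomorphic to the set of positive solutions of (2.3) together with $(\lambda^*,0,\mu)$. The identity $\lambda=\sigma_1(b\chi v)$ excludes any other bifurcation point.

By Lemma 3.3, the image $\varGamma$ of $\mathcal C\setminus\{o\}$ is a component of the set of positive solutions. By Lemma 5.1, $\lambda$, $v$, $g$ and $q$ are uniformly bounded on it. Hence $v$ is bounded in $W^{2,p}(\Omega_1)$, while $s=\int_\Omega w\phi^*$ must be unbounded.

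**Step 2: behavior at infinity.** Take $(\lambda_k,w_k,v_k)\in\varGamma$ with $s_k\to\infty$ and with $(\lambda_k,v_k)$ convergent in $\mathbb R\times C^1(\overline\Omega_1)$. Then $w_k=s_k\Phi(q_k)\to\infty$ uniformly. Lemma 5.1(i) gives $\lambda_k-b\chi v_k\to0$ in $L^2(\Omega)$. Restricting to $\Omega_0$ shows that $\lambda_k\to0$, and then $v_k\to0$ uniformly.

Thus $f_k,g_k\to0$ uniformly. By (5.1) and Lemma 3.1, the functions $\widehat w_k=w_k/\bar w_k$ and $\widehat v_k=v_k/\bar v_k$ tend uniformly to $1$. Put $r_k=\lambda_k\bar w_k$ and $t_k=\bar v_k/\lambda_k$. The identities $\int_\Omega w_kf_k=0$ and $\int_{\Omega_1}v_kg_k=0$ become
$$\int_\Omega\widehat w_k=bt_k\int_{\Omega_1}\widehat w_k\widehat v_k,\qquad
r_k\int_{\Omega_1}\widehat v_k(bt_k\widehat v_k-1)=\int_{\Omega_1}\frac{\bar w_k\widehat v_k(h_k-f_k)}{1+w_k}.$$
The first gives $t_k\to t_0$. The two integrals in the second then tend to $|\Omega_0|$ and $\mu|\Omega_1|$, so $r_k\to r_0$.

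**Step 3: the curve.** We use the scaling of [8, Section 6]. Write $w=W/\lambda$ and $v=\lambda V$, where $W=r+\lambda\phi$, $V=t+\lambda\psi$, and $\phi,\psi$ have mean zero. Then (2.3) becomes

$$\Delta\phi+W(1-b\chi V)=0,\qquad \Delta\psi+\frac{V\{W(1-bV)+\mu-\lambda V\}}{\lambda+W}=0.\tag{6.1}$$

At $\lambda=0$ this system has the solution $(r_0,t_0,\phi_0,0)$. Its derivative there with respect to $(r,t,\phi,\psi)$ is
$$(\dot r,\dot t,\dot\phi,\dot\psi)\mapsto\Bigl(\Delta\dot\phi+\dot r(1-bt_0\chi)-br_0\dot t\chi,\ \ \Delta\dot\psi-t_0\bigl(b\dot t+\mu\dot r/r_0^2\bigr)\Bigr).$$
This map is bijective onto $L^p(\Omega)\times L^p(\Omega_1)$. Indeed, $1-bt_0\chi$ has mean zero, so the mean of the first component determines $\dot t$. The mean of the second then determines $\dot r$, and two Neumann problems determine $\dot\phi$ and $\dot\psi$.

The implicit function theorem gives a smooth, locally unique solution of (6.1) for small $|\lambda|$. For $0<\lambda<\kappa$ it yields the curve $\varGamma_{0+}$ of positive solutions of (2.3).

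For the sequence of Step 2, $(W_k,V_k)\to(r_0,t_0)$ uniformly. By (6.1) and the zero-mean conditions, $(\phi_k,\psi_k)\to(\phi_0,0)$ in $X$. Local uniqueness places the sequence on $\varGamma_{0+}$ for large $k$. The connected curve $\varGamma_{0+}$ thus meets the component $\varGamma$, and so is contained in it. ∎
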